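\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{Im}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\lra}{\longrightarrow}
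\newcommand{\frs}[1]{{}_{#1}f^{rs}_{\Sigma}}

\title{Fixed loci in quiver moduli spaces via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoskins and Schaffhauser which decomposes the fixed locus of a group of quiver automorphisms in a moduli space of stable representations. It rests on Schur's Lemma, Cramer's rule and one average over the group. We also correct one clause of that theorem: the decomposition is a coproduct of varieties whenever the characteristic does not divide the order of the group, but it need not be one otherwise, even for cyclic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a quiver, $d$ a dimension vector and $\theta$ a stability parameter. Over an algebraically closed field $k$, King \cite{King} obtains the moduli space $\cM=\cM^{\theta-s}_{Q,d}$ of $\theta$-stable representations as a quotient $\pi:X\lra\cM$, where $X$ is open in a space of matrices and is acted on by a product $G$ of general linear groups. The scalars $\Delta\subset G$ act trivially, and $\Gbar:=G/\Delta$ acts freely. A group $\Si$ of covariant automorphisms of $Q$ which preserves $d$ and $\theta$ acts on $X$, $G$ and $\cM$, and Hoskins and Schaffhauser \cite[Theorem 1.1]{HS} describe the fixed locus $\cM^\Si$ in terms of the cohomology of $\Si$. In this paper, we give a simpler proof of their theorem, and we show that its last clause needs an extra hypothesis in positive characteristic.

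\subsection{The decomposition theorem}

Let us recall the objects in the statement; the precise definitions are in \S\ref{sec families}. A modifying family $u$ is a normalised lift to $G$ of a $1$-cocycle $\ov u:\Si\lra\Gbar$. It determines a $\Delta$-valued $2$-cocycle $c_u$, and modified $\Si$-actions on $X$ and $G$ with fixed loci $X_u$ and $G_u$. We write $H^1_u(\Si,G)$ for the cohomology of the modified action; multiplying $u$ by a $1$-cocycle $b$ for this action gives another modifying family $u^b$. The quotient map induces a morphism $\frs{u}:X_u/G_u\lra\cM^\Si$, and the type map $\cT:\cM^\Si(k)\lra H^2(\Si,\Delta)$ takes the value $[c_u]$ on its image.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of any characteristic, and let $\Si\subset\Aut^+(Q)$ be a group of covariant automorphisms preserving $d$ and $\theta$. For each class in $\im\cT$, choose a modifying family $u$ such that $c_u$ represents it.
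\begin{enumerate}
\item There is a decomposition into locally closed, possibly empty, subsets
\begin{equation}\label{decomp}
\cM^\Si(k)\ =\bigsqcup_{\substack{[c_u]\in\im\cT\\ \ov{[b]}\in H^1_u(\Si,G)/H^1(\Si,\Delta)}}\im\frs{u^b}(k).
\end{equation}
\item Each non-empty fibre of $\frs{u^b}(k)$ is in bijection with
$\ker\big(H^1(\Si,\Delta)\lra H^1_{u^b}(\Si,G)\big)$.
\item The index set of \eqref{decomp} is finite if $|\Si|\neq0$ in $k$ (for instance, if $k=\mathbb C$), and also if $\Si$ is cyclic.
\item If $|\Si|\neq 0$ in $k$, then \eqref{decomp} expresses $\cM^\Si$ as a coproduct in the category of varieties.
\end{enumerate}
\end{thm}

This contains every assertion of \cite[Theorem 1.1]{HS} except one. There, the conclusion of (4) is also claimed when the characteristic divides $|\Si|$, provided that the index set is finite, and in particular for all cyclic groups. That claim is false: the hypothesis in (4) is the weakest possible condition on the pair $(k,\Si)$.

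\begin{thm}\label{sharp}
Let $\Si$ be any finite group, cyclic or not, with $|\Si|=0$ in $k$. Then there are a quiver $Q$ with $\Si\subset\Aut^+(Q)$, and $\Si$-invariant $d$ and $\theta$, for which \eqref{decomp} is not a coproduct of varieties.
\end{thm}

The proof of Theorem \ref{main} has two steps, and in both we treat the set $Z$ of $\Gbar$-valued $1$-cocycles as a variety. First, solving the linear equations which say that $z_\si\cdot\si(x)=x$ gives a $G$-equivariant morphism
\[\zeta:\pi^{-1}(\cM^\Si)\lra Z\]
whose fibres are the sets $X_u$. The pieces in (1) then come from the $G$-orbits in $Z$, and the fibres in (2) come from the stabilisers. Second, if $|\Si|\neq0$ in $k$, an explicit sum over $\Si$ shows that these orbits are open. This yields the finiteness and the coproduct at the same time. Finiteness for the remaining cyclic groups follows from the Jordan normal form.

\subsection{Relation to earlier work}

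The decomposition, the type map and the modifying families are due to Hoskins and Schaffhauser. They also observe that the type map factors through $H^1(\Si,\Gbar)$ \cite[Remark 3.14]{HS}, but their proof analyses each fibre of $\cT$ by hand, and treats closedness and finiteness separately. For finiteness, they use the theorem of An and Wang on cohomology with coefficients in Lie groups \cite[Corollary 1.1]{AW}, the finiteness of $H^2(\Si,\mathbb C^*)$ and a non-abelian Shapiro Lemma. To construct $\frs{u}$, they use Kempf's instability theory and the reductivity of fixed subgroups. None of these results is needed here. (Their construction also covers the semistable locus, which plays no part in the theorem.) Closedness of the pieces is inferred in \cite[Proposition 3.10 and Theorem 3.21]{HS} from the closedness of the $G$-orbits in $X$; this is the step which fails in Theorem \ref{sharp}.

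The tools that we use are classical. Lemma \ref{twist} is the usual twisting argument \cite[I, \S5]{SerreGC} (\textit{cf.}\ \cite[Lemma 3.23]{HS}). The coboundary map in Corollary \ref{fibres} is that of \cite[Proposition 3.11]{HS}, and Jordan forms are also used in \cite[Appendix A]{HS}. The sum in Proposition \ref{open} is the one from the proofs of Maschke's Theorem and of Hilbert's Theorem 90 \cite[X, \S1]{SerreLF}. The openness of orbits that it proves is a case of a rigidity principle going back to Weil \cite{Weil}; see Brion \cite{Brion} for homomorphisms from linearly reductive groups, and Barajas \cite[Proposition 5.3.1]{Barajas} for the closedness of orbits of cocycles in complex reductive groups.

For torus actions, the analogue of $\zeta(x)$ is a homomorphism, used by Weist \cite{Weist} and by Brecan and Franzen \cite{BF}; the latter prove that their pieces are closed using theorems of Kempf and Luna. Related descriptions of fixed loci of finite groups appear in \cite{BBG} for Higgs bundles and in \cite{BO} for Bridgeland moduli spaces. What we add is the reduction of the whole theorem to the morphism $\zeta$ and an explicit average, together with the counterexample.

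\subsection{Plan of the paper}

We recall the facts we need about quiver moduli in \S\ref{sec moduli}, prove Theorem \ref{main} in \S\ref{sec aut} and prove Theorem \ref{sharp} in \S\ref{sec ex}. Both theorems involve $\frs{u}$ only through its effect on $k$-points. For completeness, Appendix \ref{app} constructs its domain as a variety.

\subsection*{Notation}

We write $Q=(V,A,h,t)$, with finite sets $V$ of vertices and $A$ of arrows. Varieties are reduced but may be reducible. We identify varieties and algebraic groups with their sets of $k$-points, and use the Zariski topology. Numbered references to \cite{HS} are to the arXiv version.

\section{Moduli spaces of stable representations}\label{sec moduli}

Fix $0\neq d\in\mathbb N^V$ and $\theta\in\mathbb Z^V$, and put
\[\Rep_{Q,d}:=\prod_{a\in A}\Mat_{d_{h(a)}\times d_{t(a)}},\qquad E:=\prod_{v\in V}\Mat_{d_v\times d_v}.\]
The group $G:=\prod_v\GL_{d_v}$ of units of the algebra $E$ acts on $\Rep_{Q,d}$ by $(g\cdot x)_a=g_{h(a)}x_ag_{t(a)}^{-1}$. Its subgroup of scalars $\Delta=k^\times$ acts trivially, and $\Gbar=G/\Delta$ is an open subset of the projective space $\mathbb P(E)$.

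The slope of a non-zero representation $W$ is $\sum_v\theta_v\dim W_v/\sum_v\dim W_v$, and $W$ is $\theta$-stable if all its non-zero proper subrepresentations have strictly smaller slope. Let $X\subset\Rep_{Q,d}$ be the set of $\theta$-stable points. Schur's Lemma for stable representations says that $\End(x)=k$ for $x\in X$; in particular, the stabiliser of $x$ in $G$ is $\Delta$.

\begin{thm}[King \cite{King}]\label{king}
The set $X$ is the open set of GIT stable points for a linearisation of the $\Gbar$-action on $\Rep_{Q,d}$, and it has a quasi-projective geometric quotient $\pi:X\lra\cM$. In particular, $\pi$ is surjective, its fibres are the $G$-orbits, and it sends closed $G$-invariant sets to closed sets.
\end{thm}

\section{Fixed loci of quiver automorphisms}\label{sec aut}

The group $\Aut^+(Q)$ consists of the pairs of permutations of $V$ and $A$ which commute with $h$ and $t$. Let $\Si\subset\Aut^+(Q)$ be a subgroup preserving $d$ and $\theta$. It acts linearly on $\Rep_{Q,d}$, and by $k$-algebra automorphisms on $E$, through
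\[\si(x)_a:=x_{\si^{-1}(a)},\qquad\si(g)_v:=g_{\si^{-1}(v)}.\]
(The inverses, absent in \cite{HS}, make these left actions and do not affect the fixed loci.) We have $\si(g\cdot x)=\si(g)\cdot\si(x)$. Relabelling by $\si$ preserves subrepresentations and their slopes, so $\Si$ preserves $X$ and acts on $\cM$.

\subsection{Cocycles and modifying families}\label{sec families}

Let
\[Z:=\{z:\Si\lra\Gbar\ \mid\ z_{\si\tau}=z_\si\,\si(z_\tau)\text{ for all }\si,\tau\in\Si\},\]
a closed subvariety of the product $\Map(\Si,\Gbar)$ of $|\Si|$ copies of $\Gbar$. The group $G$ acts on $Z$, and likewise on $\Map(\Si,G)$, by $(g*z)_\si:=g\,z_\si\,\si(g)^{-1}$. By definition, $H^1(\Si,\Gbar)$ is the set of orbits in $Z$. As $\Si$ acts trivially on $\Delta$, we have $H^1(\Si,\Delta)=\Hom(\Si,\Delta)$.

\begin{defn}
A \emph{lift} is a map $u:\Si\lra G$ whose reduction $\ov u$ modulo $\Delta$ lies in $Z$; equivalently,
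\begin{equation}\label{cu}
u_\si\,\si(u_\tau)=c_u(\si,\tau)\,u_{\si\tau}
\end{equation}
for some map $c_u:\Si\times\Si\lra\Delta$. A \emph{modifying family} is a lift with $u_1=1$.
\end{defn}

Expanding $u_\si\,\si(u_\tau)\,\si\tau(u_\rho)$ in two ways shows that $c_u$ is a $2$-cocycle. Multiplying $u$ by a map $\Si\lra\Delta$ multiplies $c_u$ by the coboundary of that map, and $c_{g*u}=c_u$. Thus $\delta[\ov u]:=[c_u]$ defines a map $\delta:H^1(\Si,\Gbar)\lra H^2(\Si,\Delta)$.

A modifying family $u$ defines a $\Si$-action $\Psi^u_\si(g):=u_\si\,\si(g)\,u_\si^{-1}$ on $G$, whose fixed subgroup we denote by $G_u$. The set $H^1_u(\Si,G)$ consists of the maps $b:\Si\lra G$ with $b_{\si\tau}=b_\si\Psi^u_\si(b_\tau)$, modulo the $G$-action $b_\si\mapsto g\,b_\si\Psi^u_\si(g)^{-1}$. The group $H^1(\Si,\Delta)$ acts on it by multiplication. We put $u^b_\si:=b_\si u_\si$. Finally, $G_u$ preserves the closed subset
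\[X_u:=\{x\in X\mid u_\si\cdot\si(x)=x\text{ for all }\si\in\Si\},\]
and $\pi$ induces the map $\frs{u}:X_u/G_u\lra\cM^\Si$, with image $\pi(X_u)$.

\begin{lemma}\label{twist}
For a modifying family $u$, the assignment $b\mapsto u^b$ induces a bijection
\[H^1_u(\Si,G)/H^1(\Si,\Delta)\overset{\simeq}{\lra}\delta^{-1}([c_u]).\]
\end{lemma}

\begin{proof}
For any map $b:\Si\lra G$, we have
\[u^b_\si\,\si(u^b_\tau)=c_u(\si,\tau)\,b_\si\Psi^u_\si(b_\tau)\,u_{\si\tau}
\qquad\text{and}\qquad
(g*u^b)_\si=g\,b_\si\Psi^u_\si(g)^{-1}\,u_\si.\]
Hence $b\mapsto u^b$ is a $G$-equivariant bijection from the $1$-cocycles for $\Psi^u$ to the lifts $u'$ with $c_{u'}=c_u$; these are modifying families, as $b_1=1$. Every $z\in Z$ with $\delta[z]=[c_u]$ has such a lift, obtained by rescaling an arbitrary one. It is unique up to a map $\Si\lra\Delta$ with trivial coboundary, that is, up to an element of $H^1(\Si,\Delta)$. Now pass to $G$-orbits.
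\end{proof}

\subsection{The morphism to the variety of cocycles}

Let $F:=\pi^{-1}(\cM^\Si)$, a closed $G$-invariant subvariety of $X$.

\begin{prop}\label{zeta}
There is a $G$-equivariant morphism $\zeta:F\lra Z$ such that $\zeta^{-1}(\ov u)=X_u$ for every modifying family $u$.
\end{prop}

\begin{proof}
Let $x\in F$ and $\si\in\Si$. The homomorphisms $\si(x)\lra x$ are the solutions $w\in E$ of the linear system
\[w_{h(a)}\,\si(x)_a=x_a\,w_{t(a)}\qquad(a\in A).\]
As $\si(x)\cong x$ and $\End(x)=k$, they form a line spanned by a unit. This line is the unique point $z_\si\in\Gbar\subset\mathbb P(E)$ with $z_\si\cdot\si(x)=x$. The system has constant rank on $F$ and its coefficients are regular functions of $x$, so $x\mapsto z_\si$ is a morphism by Cramer's rule.

Put $\zeta(x):=(z_\si)_{\si\in\Si}$. The element $z_\si\,\si(z_\tau)$ sends $\si\tau(x)$ to $x$, and $g\,z_\si\,\si(g)^{-1}$ sends $\si(g\cdot x)$ to $g\cdot x$. By uniqueness, $\zeta(x)\in Z$ and $\zeta(g\cdot x)=g*\zeta(x)$. Again by uniqueness, $\zeta(x)=\ov u$ if and only if $x\in X_u$.
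\end{proof}

In particular, $\cT(\pi(x)):=\delta[\zeta(x)]$ is well defined. It equals $[c_u]$ whenever $x\in X_u$, so $\cT$ is the type map of \cite{HS}.

\begin{cor}\label{fibres}
For every modifying family $u$, each non-empty fibre of $\frs{u}$ is in bijection with
$K_u:=\ker\big(H^1(\Si,\Delta)\lra H^1_u(\Si,G)\big)$.
\end{cor}

\begin{proof}
Let $N\subset G$ be the stabiliser of $\ov u\in Z$. It consists of those $g$ for which the coboundary
\[\partial g:\si\longmapsto g\,\Psi^u_\si(g)^{-1}=(g*u)_\si\,u_\si^{-1}\]
takes values in $\Delta$. Since $\Delta$ is central, $\partial:N\lra\Hom(\Si,\Delta)$ is a homomorphism. By definition, its kernel is $G_u$ and its image is $K_u$.

For $x\in X_u$, Proposition \ref{zeta} gives $X_u\cap G\cdot x=N\cdot x$. The stabiliser $\Delta$ of $x$ lies in $G_u$, so the fibre over $\pi(x)$ is $(N\cdot x)/G_u\cong N/G_u\cong K_u$.
\end{proof}

\subsection{The orbits of cocycles}

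\begin{prop}\label{open}
If $|\Si|\neq0$ in $k$, then every $G$-orbit in $Z$ is open. Consequently, the orbits are also closed, and there are finitely many of them.
\end{prop}

\begin{proof}
Let $S\subset G$ be the $\Si$-invariant subgroup defined by $\prod_v\det g_v=1$. Then $S\cap\Delta$ is finite and $S\lra\Gbar$ is surjective. Let $U\subset\Map(\Si,S)$ be the preimage of $Z$, that is, the variety of lifts with values in $S$. The map $\Map(\Si,S)\lra\Map(\Si,\Gbar)$ is a surjective homomorphism of algebraic groups, hence open, and so $U\lra Z$ is surjective and open. It therefore suffices to show that every $u\in U$ has a neighbourhood in $U$ contained in $G*u$.

For $u'\in U$, put
\[g(u'):=\sum_{\tau\in\Si}u'_\tau\,u_\tau^{-1}\ \in E.\]
The condition $c_{u'}=c_u$ is open on $U$, because $c_{u'}$ takes values in the finite set $S\cap\Delta$. The condition that $g(u')$ be invertible is also open. Both hold at $u'=u$, as $g(u)=|\Si|$. When both hold, \eqref{cu} shows that $g:=g(u')$ satisfies
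\[u'_\si\,\si(g)\,u_\si^{-1}=\sum_{\tau}\big(u'_\si\,\si(u'_\tau)\big)\big(u_\si\,\si(u_\tau)\big)^{-1}=\sum_\tau u'_{\si\tau}\,u_{\si\tau}^{-1}=g\]
for all $\si$, which says that $u'=g*u$. Thus the orbits are open. The last assertion follows, since they partition the quasi-compact space $Z$.
\end{proof}

The next lemma is only needed when the characteristic divides $|\Si|$.

\begin{lemma}\label{cyclic}
If $\Si$ is cyclic, then $G$ has finitely many orbits in $Z$.
\end{lemma}

\begin{proof}
Let $\si$ be a generator, of order $m$. A cocycle $z$ is determined by $z_\si$. If $w\in G$ represents $z_\si$, then $w\,\si(w)\cdots\si^{m-1}(w)$ represents $z_{\si^m}=1$, and after rescaling $w$ we may assume that this product is $1$. We must count such $w$ up to $w\mapsto g\,w\,\si(g)^{-1}$, and we can do so on each $\Si$-orbit in $V$ separately.

Label an orbit by $\mathbb Z/\ell\mathbb Z$ so that the action reads $w_i\mapsto g_iw_ig_{i-1}^{-1}$. Taking $g_0=1$ and $g_i=(w_i\cdots w_1)^{-1}$ for $0<i<\ell$ brings $(w_1,\dots,w_\ell)$ to the form $(1,\dots,1,T)$, and the product condition becomes $T^{m/\ell}=1$. Taking all the $g_i$ equal preserves this form and conjugates $T$. There are only finitely many Jordan normal forms of a given size with $T^{m/\ell}=1$.
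\end{proof}

\subsection{Proof of the decomposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{zeta}, $\zeta$ induces a map of orbit sets $\cM^\Si=F/G\lra H^1(\Si,\Gbar)$, whose fibre over $[\ov u]$ is
\begin{equation}\label{piece}
\pi\big(\zeta^{-1}(G*\ov u)\big)=\pi(X_u)=\im\frs{u}.
\end{equation}
This map takes values in the subset $\delta^{-1}(\im\cT)$ of $H^1(\Si,\Gbar)$, which Lemma \ref{twist} identifies with the index set of \eqref{decomp}. So \eqref{decomp} is the partition of $\cM^\Si$ into the fibres of this map.

If $C\subset Z$ is closed and $G$-invariant, then $\pi(\zeta^{-1}(C))$ is closed by Theorem \ref{king}. Every orbit in $Z$ is the difference of two such sets, namely its closure and its boundary, so the pieces \eqref{piece} are locally closed. This proves (1). Part (2) is Corollary \ref{fibres} applied to $u^b$, and (3) follows from Proposition \ref{open} and Lemma \ref{cyclic}. If $|\Si|\neq0$ in $k$, the orbits in $Z$ are closed and finite in number, hence so are the pieces. Each piece is therefore open and closed in $\cM^\Si$, which proves (4).
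\end{proof}

\begin{rmk}
For a given quiver, the conclusions of (3) and (4) hold as soon as the stabiliser $\Si_v$ of each vertex $v$ has non-zero order in $k$. Indeed, let $e\in E$ be the central element which is the identity at one vertex of each $\Si$-orbit and zero elsewhere. The proof of Proposition \ref{open} goes through with $g(u'):=\sum_\tau\tau(e)\,u'_\tau u_\tau^{-1}$, because now $g(u)=(|\Si_v|\,I_{d_v})_{v\in V}$.
\end{rmk}

\section{Counterexamples in positive characteristic}\label{sec ex}

When $|\Si|=0$ in $k$, a non-split extension of $\Si$-modules can degenerate to a split one. We realise such a degeneration inside a fixed locus.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $n:=|\Si|$. Let $Q$ have two vertices $1,2$ and arrows $1\to2$ indexed by $A:=\Si\sqcup\{\infty\}$. Let $\Si$ fix both vertices and the arrow $\infty$, and act on the other arrows by left translation. Take $d=(n,1)$ and $\theta=(1,0)$. A point of $\Rep_{Q,d}$ is then a linear map $x:k^n\lra k^A$, and $\si(x)=\si\circ x$, where $\si$ permutes the basis $(e_a)_{a\in A}$ of $k^A$. A non-zero proper subrepresentation violates stability exactly when it vanishes at the vertex $2$, so $X$ is the set of injective maps. Two points of $X$ are in the same $G$-orbit if and only if they have the same image. Hence $x\in F$ if and only if $\im x$ is a $\Si$-submodule of $k^A$.

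The integer $\dim(\im x)^\Si$ is constant on each piece $\pi(X_u)$. Indeed, after rescaling $u$ we can write $u_\si=(\rho_\si,1)\in\GL_n\times\GL_1$. Then every $x\in X_u$ satisfies $\si\circ x=x\circ\rho_\si$, so it identifies the common fixed space of the $\rho_\si$ with $(\im x)^\Si$.

For $s\in k$, consider the $\Si$-invariant hyperplane
\[L_s:=\Big\{y\in k^A\ \Big|\ \sum_{\si\in\Si}y_\si=s\,y_\infty\Big\}.\]
It is the image of the matrix $x_s$ with columns $e_\si-e_1$ (for $\si\neq1$) and $e_\infty+se_1$, so $s\mapsto\pi(x_s)$ is a morphism $\mathbb A^1\lra\cM^\Si$. The invariant vectors of $k^A$ are those of the form $\alpha\sum_\si e_\si+\beta e_\infty$. As $n=0$ in $k$, such a vector lies in $L_s$ if and only if $s\beta=0$. Thus $\dim L_0^\Si=2$, whereas $\dim L_s^\Si=1$ for $s\neq0$. The connected image of $\mathbb A^1$ therefore meets two different pieces of \eqref{decomp}, which is impossible in a coproduct.
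\end{proof}

\begin{ex}\label{small}
Take $\Si=\mathbb Z/2\mathbb Z$ in characteristic $2$. Then $Q$ is the Kronecker quiver with three arrows, $\cM\cong\mathbb P^2$ is the space of planes in $k^3$, and $\cM^\Si\cong\mathbb P^1$. Here $\Gbar\cong\GL_2$, and the index set has two elements, given by the identity and by a unipotent Jordan block $J$. The corresponding pieces are the point $L_0$ and its complement. So \eqref{decomp} reads $\mathbb P^1=\{\mathrm{pt}\}\sqcup\mathbb A^1$, although $\Si$ is cyclic and the index set is finite.
\end{ex}

\appendix

\section{The quotients $X_u/G_u$ as varieties}\label{app}

In \cite{HS}, the geometric quotient $X_u/G_u$ is constructed by GIT, which requires $G_u$ to be reductive. This can fail when $|\Si|=0$ in $k$, contrary to \cite[Lemma 3.19]{HS}: in Example \ref{small}, the centraliser of $J$ in $\GL_2$ is $\mathbb G_m\times\mathbb G_a$. The following standard construction works in all cases. As geometric quotients are unique, it agrees with that of \cite{HS} whenever the latter applies. It is not used in the proofs above.

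We need three results from \cite{MFK}. A reductive group acts properly on its locus of (properly) stable points (Corollary 2.5). A geometric quotient $Y\lra B$ by a group $\Gamma$ is a principal bundle if $\Gamma\times Y\lra Y\times Y$ is a closed immersion (Proposition 0.9). If $Y\lra B$ is a principal $\Gamma$-bundle with $B$ quasi-projective, and $P$ is a $\Gamma$-variety with an ample linearised line bundle, then $Y\times P$ is a principal $\Gamma$-bundle over a quasi-projective scheme $Y\times^\Gamma P$ (Proposition 7.1).

\begin{lemma}
For every modifying family $u$, the geometric quotient $X_u/G_u$ exists as a quasi-projective variety, and $\frs{u}$ is a morphism.
\end{lemma}

\begin{proof}
The stabiliser scheme in $G$ of $x\in X$ is the group of units of $\End(x)=k$. Hence the proper morphism $\Gbar\times X\lra X\times X$ is a monomorphism, and so a closed immersion. Thus $\pi$ is a principal $\Gbar$-bundle. Put $H:=G_u/\Delta$ and $P:=\Gbar/H$; by Chevalley's Theorem, $P$ embeds equivariantly in the projective space of a $\Gbar$-module. The map $X\lra X\times^{\Gbar}P$, $x\mapsto[x,H]$, is a principal $H$-bundle, since its pullback to $X\times P$ is $X\times\Gbar\lra X\times P$. The closed $H$-invariant subvariety $X_u$ therefore descends to a closed subvariety of $X\times^{\Gbar}P$, over which it is a principal $H$-bundle. This is the required quotient, and the invariant morphism $\pi|_{X_u}$ factors through it.
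\end{proof}

\end{document}
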